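\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{theoremint}{Theorem}
\newtheorem*{corint}{Corollary}
\theoremstyle{remark}
\newtheorem*{setting}{Setting and notation}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\begin{document}

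\title{The degree of coverings whose fibres move in a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prill asked whether a general fibre of a covering of a curve of genus $g\geq 2$ can move in a pencil. We study how large the degree of such a covering must be, with no restriction on its ramification. For a general curve we show that the least degree is $\exp(g^{1+o(1)})$. For an arbitrary curve we show that it exceeds $2^{\sqrt[3]{2g}-2}$. In particular there are no examples of degree polynomial in the genus.
\end{abstract}

\maketitle

\section{Introduction}

On a curve $Y$ of genus $g\geq 2$ no point moves in a pencil. A problem of Prill, recorded in \cite[Chapter VI, Exercises D]{ACGH}, asks whether this remains true after pulling back along a finite covering $f\colon X\to Y$: is $h^0(X,\Oo_X(f^*y))=1$ for a general point $y\in Y$? Following \cite{LLPrill}, we call $f$ \emph{Prill exceptional} when the answer is negative. We denote by $d(Y)$ the least degree of a Prill exceptional covering of $Y$. Thus Prill's question has a positive answer in all degrees below $d(Y)$, and our purpose is to find the size of this threshold.

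By Riemann--Roch, $f$ is Prill exceptional exactly when $f_*K_X$ is not generically generated by its global sections. In this form Landesman and Litt related the problem to the Putman--Wieland conjecture \cite{LLPW}. They also showed that exceptional coverings exist, by constructing an \'etale one of degree $36$ over every curve of genus $2$ \cite{LLPrill}. In the other direction, the positive results that we know of either assume a special structure on the covering or require its degree to be at most linear in $g$; see \cite{ACGH}, \cite{BB} and the discussion in \cite{LLPrill}.

Our main result (Theorem \ref{thm-general}) determines the growth of $d(Y)$ for a general curve, up to logarithmic factors in the exponent.

\begin{theoremint}
Let $c<\pi^2/64$. If $g$ is large enough, a general curve $Y$ of genus $g$ satisfies
\[ c\,\frac{g}{\log g}\ \leq\ \log d(Y)\ \leq\ (2g+1)\log g .\]
\end{theoremint}

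A different argument (Theorem \ref{thm-every}) gives a superpolynomial bound with no hypothesis on the curve.

\begin{theoremint}
Every curve $Y$ of genus $g\geq 2$ satisfies $d(Y)>2^{\sqrt[3]{2g}-2}$.
\end{theoremint}

In terms of differentials, the two lower bounds read as follows.

\begin{corint}
Let $f\colon X\to Y$ be a covering of degree $n$, with arbitrary ramification. Assume either that $n\leq 2^{\sqrt[3]{2g}-2}$, or that $Y$ is general of large genus and $n\leq \exp(g/(7\log g))$. Then a general fibre of $f$ imposes $n$ independent conditions on $H^0(X,K_X)$.
\end{corint}

The contribution of this paper lies in the lower bounds. The upper bound is a short variation on Raynaud's construction of vector bundles having sections in every twist \cite{Ray}, and we claim no priority for the existence of exceptional coverings. We do not close the gap of order $(\log g)^2$ in the first theorem, and we do not know whether the exponent $1/3$ in the second one is optimal.

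Let us outline the proofs. In Section \ref{sec-prelim} we apply the base point free pencil trick to a moving fibre. It shows that adding a general point to a divisor $D$ increases $h^0(Y,f_*\Oo_X(D))$ by at least the rank of the subsheaf generated by the sections. The number of sections therefore grows geometrically for as long as it is comparable with that rank, while the rank never exceeds $\deg f$. Section \ref{sec-construction} gives the upper bound. It also gives exceptional coverings that factor through no nontrivial \'etale covering of $Y$, so the ramified case cannot be reduced to the \'etale one by factorization.

It remains to control the moment at which the geometric growth stops. In Section \ref{sec-every} we show that if it stops early, then $f_*\Oo_X$ has sections in every twist of some degree well below $g$, and a degree computation on the Jacobian forces its rank to be large. In Section \ref{sec-green} we show that on suitable curves the growth lasts for about $g/\log g$ steps. The tool is a Clifford type inequality in arbitrary rank, obtained from the comparison of norms by Green functions that is familiar in Arakelov theory (see for instance \cite{Fal}). The use of a spectral gap to constrain linear series goes back to Yang and Yau \cite{YY}, and the curves we need are supplied by \cite{Mir}, \cite{WX} and \cite{LW}. In Section \ref{sec-general} we pass from these curves to the general one.

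\begin{setting}
We use the following conventions.
\begin{itemize}
\item The base field is $\mathbb{C}$. Curves are smooth, projective and connected, and a \emph{covering} is a finite morphism of curves.
\item $Y$ is a curve of genus $g\geq 2$, with a base point $p$. We write $J=\Pic^0(Y)$, and $a\colon Y\to J$ is the map $y\mapsto \Oo_Y(y-p)$. The line bundle $\Theta$ defines the principal polarization, so $\deg a^*\Theta=g$.
\item $\mu_{\max}(V)$ is the largest slope of a nonzero subsheaf of the vector bundle $V$.
\item A \emph{general} curve is one belonging to a suitable dense Zariski open subset of $\Mg$, and $\log$ is the natural logarithm.
\end{itemize}
\end{setting}

\section{Preliminaries on coverings with moving fibres}\label{sec-prelim}

In this section we fix a covering $f\colon X\to Y$ of degree $n$ and prove the growth estimate on which both lower bounds rest.

\subsection{The direct image of the structure sheaf}

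For a divisor $D$ on $Y$ we set
\[ h_f(D):=h^0(X,\Oo_X(f^*D))=h^0(Y,f_*\Oo_X(D)).\]
We denote by $S_f(D)\subseteq f_*\Oo_X(D)$ the subsheaf generated by the global sections, and by $\rho_f(D)\leq n$ its rank. Note that $h^0(Y,S_f(D))=h_f(D)$. The evaluation map has rank $\rho_f(D)$ at all but finitely many points $y$, and for those points
\begin{equation}\label{eq-rank}
h_f(D)-h_f(D-y)=\rho_f(D).
\end{equation}

\begin{defi}
The covering $f$ is \emph{Prill exceptional} if $h_f(y)\geq 2$ for general $y\in Y$. By semicontinuity the inequality then holds for every $y$.
\end{defi}

\begin{lem}\label{lem-slope}
We have $\mu_{\max}(f_*\Oo_X)\leq 0$. If $V$ is a vector bundle on $Y$ with $\mu_{\max}(V)\leq 0$, then $\mu_{\max}(f^*V)\leq 0$.
\end{lem}

\begin{proof}
In characteristic zero the pullback of a semistable bundle along a covering is semistable \cite[Section 6.4]{Laz}. Applied to the Harder--Narasimhan factors of $V$, this gives the second assertion. If $G\subseteq f_*\Oo_X$ is nonzero and semistable, adjunction gives a nonzero map $f^*G\to\Oo_X$, and so $\deg G\leq 0$.
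\end{proof}

\subsection{Growth of the spaces of sections}

From now until the end of the section, $f$ is Prill exceptional.

\begin{lem}\label{lem-bpf}
The linear system $|f^*y|$ is base point free for all but finitely many $y\in Y$.
\end{lem}

\begin{proof}
Let $h\geq 2$ be the minimum of $h_f(y)$, and let $Y^\circ$ be the dense open set of points which attain it and are not branch points. By semicontinuity
\[ B:=\{x\in f^{-1}(Y^\circ)\ :\ h^0(X,\Oo_X(f^*f(x)-x))\geq h\}\]
is closed in $f^{-1}(Y^\circ)$. If $B$ contained a whole fibre $f^{-1}(y)$, all sections of $\Oo_X(f^*y)$ would vanish on the reduced divisor $f^*y$, giving $h=h^0(X,\Oo_X)=1$. Since $X$ is irreducible, $B$ is therefore finite. For $y\in Y^\circ\setminus f(B)$ no point of $f^{-1}(y)$ is a base point of $|f^*y|$, and no other point can be one.
\end{proof}

\begin{prop}\label{prop-growth}
For all but finitely many $y\in Y$ and for every divisor $D$ on $Y$,
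\[ h_f(D+y)-h_f(D)\ \geq\ h_f(D)-h_f(D-y).\]
\end{prop}

\begin{proof}
Take $y$ as in Lemma \ref{lem-bpf}. Two sections of $\Oo_X(f^*y)$ without common zeros give an exact sequence
\[0\to\Oo_X(f^*(D-y))\to\Oo_X(f^*D)^{\oplus 2}\to\Oo_X(f^*(D+y))\to 0,\]
whence $2h_f(D)\leq h_f(D-y)+h_f(D+y)$.
\end{proof}

This converts any inequality of Clifford type on $Y$ into a lower bound for $n$.

\begin{cor}\label{cor-product}
Let $\beta_0,\dots,\beta_j$ be positive numbers. Assume that for $0\leq i\leq j$ every vector bundle $V$ on $Y$ with $\rk V\leq n$ and $\mu_{\max}(V)\leq i$ satisfies $h^0(Y,V)\leq\beta_i\rk V$. Then
\[ n\ \geq\ \frac{1}{\beta_j}\prod_{i=0}^{j-1}\Big(1+\frac1{\beta_i}\Big).\]
\end{cor}

\begin{proof}
Put $D_0=0$ and $D_{i+1}=D_i+y_{i+1}$, where $y_{i+1}$ is chosen so that Proposition \ref{prop-growth} and \eqref{eq-rank} hold for $D_i$. By Lemma \ref{lem-slope} we have $\mu_{\max}(S_f(D_i))\leq i$, hence $h_f(D_i)\leq\beta_i\rho_f(D_i)$. It follows that
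\[h_f(D_{i+1})\geq h_f(D_i)+\rho_f(D_i)\geq(1+\beta_i^{-1})\,h_f(D_i).\]
We conclude because $h_f(D_0)=1$ and $h_f(D_j)\leq\beta_j\rho_f(D_j)\leq \beta_j n$.
\end{proof}

\section{Construction of Prill exceptional coverings}\label{sec-construction}

We give two constructions. The first one yields the upper bound for $d(Y)$, and the second one shows that exceptional coverings need not come from \'etale ones.

\subsection{\'Etale coverings}

For an integer $t\geq 1$, let $\pi_t\colon Y_t\to Y$ be the pullback along $a$ of the multiplication $[t]\colon J\to J$, and let $\iota_t\colon Y_t\to J$ be the second projection. Thus
\begin{equation}\label{eq-iota}
[t]\circ\iota_t=a\circ\pi_t .
\end{equation}
The map $\pi_t$ is \'etale of degree $t^{2g}$, and $Y_t$ is connected because $a$ is surjective on fundamental groups. As in \cite{Ray}, we restrict theta functions to these curves.

\begin{prop}\label{prop-upper}
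The curve $Y$ has an \'etale Prill exceptional covering of degree at most $g^{2g+1}$.
\end{prop}

\begin{proof}
Take $t=g$ and write $\pi=\pi_g$, $\iota=\iota_g$. The group $P:=\iota^*\Pic^0(J)\subseteq\Pic(Y_g)$ is divisible. It equals $\pi^*\Pic^0(Y)$, by \eqref{eq-iota} and the surjectivity of $a^*\colon\Pic^0(J)\to\Pic^0(Y)$. Since $[g]^*\Theta$ is algebraically equivalent to $\Theta^{g^2}$, we have
\[\iota^*\Theta^{g^2}\equiv\pi^*a^*\Theta\equiv\pi^*\Oo_Y(gp)\pmod P.\]
So the $g$-th power of $\pi^*\Oo_Y(p)\otimes\iota^*\Theta^{-g}$ lies in $P$. By divisibility, this line bundle is congruent modulo $P$ to a line bundle $\chi$ with $\chi^{g}$ trivial.

Let $X\to Y_g$ be a cyclic \'etale covering of degree at most $g$ which trivializes $\chi$, and let $f\colon X\to Y$ be the composition with $\pi$. For every $y$, the line bundle $\Oo_X(f^*y)$ is the pullback of $\Theta^g\otimes\alpha$ for some $\alpha\in\Pic^0(J)$. The latter is globally generated because $g\geq 2$. Hence $\Oo_X(f^*y)$ is globally generated of positive degree, and $h_f(y)\geq 2$.
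\end{proof}

\subsection{Coverings without \'etale factor}

Here we use the fact that ample bundles acquire sections on ramified coverings; compare \cite{BP}. This subsection is not needed for the main theorems.

\begin{lem}\label{lem-G}
There is a semistable bundle $G$ on $Y$, of negative degree and of rank at least $2$, such that $H^0(Y,G(y))\neq0$ for every $y\in Y$.
\end{lem}

\begin{proof}
Let $N$ be a line bundle of degree $-2$, and let
\[0\to N\to U\to H^1(Y,N)\otimes\Oo_Y\to0\]
be the extension whose coboundary is the identity of $H^1(Y,N)$. Then $H^0(Y,U)=0$. A nonzero subsheaf of $U$ of nonnegative degree would meet $N$ trivially and be isomorphic to a degree zero subsheaf of a trivial bundle. It would then be trivial, which is impossible. So $\mu_{\max}(U)<0$.

After twisting by $y$, the coboundary maps a space of dimension $h^1(N)=g+1$ to a space of dimension $h^1(N(y))=g$. Hence $H^0(Y,U(y))\neq0$. Some Harder--Narasimhan factor $G$ of $U$ thus has $H^0(Y,G(y))\neq0$ for infinitely many $y$, and so for all $y$. If $G$ had rank one, it would be isomorphic to $\Oo_Y(-y)$ for every $y$, which is absurd.
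\end{proof}

\begin{prop}
The curve $Y$ has a Prill exceptional covering which is surjective on fundamental groups.
\end{prop}

\begin{proof}
Let $G$ be as in Lemma \ref{lem-G}, with rank $r$ and slope $\mu<0$. On the bundle $\PP(G)$ of rank one quotients, let $\xi$ be the class of $\Oo(1)$ and $F$ the class of a fibre. As $G$ is semistable, $H=\xi+(\varepsilon-\mu)F$ is ample for every rational $\varepsilon>0$ \cite[Section 6.4]{Laz}. We fix $\varepsilon$ so small that
\[\xi\cdot H^{r-1}=\mu+(r-1)\varepsilon<0.\]
Let $Z$ be the intersection of $r-1$ general members of a very ample linear system of class $kH$, with $k\geq2$. By the theorems of Bertini and Lefschetz, $Z$ is a curve and the projection $\pi\colon Z\to Y$ is a covering which is surjective on fundamental groups. The line bundle $M=\Oo(-1)|_Z$ has positive degree. A general fibre of $\pi$ is a reduced complete intersection of hypersurfaces of degree $k\geq 2$ in $\PP^{r-1}$, so it lies in no hyperplane. A nonzero section of $G(y)$ therefore restricts to a nonzero section $s_y$ of $\pi^*\Oo_Y(y)\otimes M^{-1}$.

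Choose $e\geq2$ and a reduced divisor in $|M^e|$, and let $X\to Z$ be the associated cyclic covering. It has a totally ramified point, so it is surjective on fundamental groups. The pullback of $M$ has a nonzero section $u$ vanishing at some point $x_0$. Let $f\colon X\to Y$ be the composite map. For $y\neq f(x_0)$, the nonzero section $us_y$ of $\Oo_X(f^*y)$ vanishes at $x_0$, while the section defining $f^*y$ does not. Hence $h_f(y)\geq2$.
\end{proof}

\section{The lower bound for an arbitrary curve}\label{sec-every}

In this section we first bound from below the rank of a bundle which has sections in every twist of small degree. We then apply the bound to $f_*\Oo_X$.

\subsection{Bundles with sections in every twist}

Let $V$ be a vector bundle of rank $n$ on $Y$ with $\mu_{\max}(V)\leq0$. For $d\in\mathbb{Z}$, let $\Ll_d$ be the Poincar\'e bundle on $\Pic^d(Y)\times Y$ which is trivial on $\Pic^d(Y)\times\{p\}$. We write $\pr$ for the projection of a product $T\times Y$ to $T$, and we omit pullbacks from $Y$. Put
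\[\Hh_d:=\pr_*(\Ll_d\otimes V),\qquad h_d:=\rk\Hh_d,\qquad c_d:=-\deg a^*c_1(\Hh_d),\]
where $\NS(\Pic^d(Y))$ is identified with $\NS(J)$ by a translation. The sheaf $\Hh_d$ is torsion free, and $h_d=h^0(Y,V\otimes L)$ for general $L$ of degree $d$.

\begin{lem}\label{lem-basechange}
\begin{enumerate}
\item Let $\varphi\colon Z\to\Pic^d(Y)$ be a general translate of a given morphism from a curve. Then $\varphi(Z)$ lies in the locus where $\Hh_d$ is locally free, and
$\varphi^*\Hh_d\cong\pr_*((\varphi\times1)^*\Ll_d\otimes V)$.
\item We have $c_d\leq ng$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a reduced divisor of large degree on $Y$, and consider the restriction map
\[\partial\colon \Kk^0:=\pr_*(\Ll_d\otimes V(E))\longrightarrow \Kk^1:=\pr_*(\Ll_d\otimes V(E)|_E).\]
It is a map of vector bundles whose formation commutes with base change. Its kernel is $\Hh_d$, and the kernel of $\varphi^*\partial$ is $\pr_*((\varphi\times1)^*\Ll_d\otimes V)$. As $\Kk^0/\Hh_d$ is torsion free, $\Hh_d$ is a subbundle of $\Kk^0$ outside a closed set of codimension at least two. A general translate $\varphi$ avoids this set and meets the open set where $\partial$ has maximal rank. Then $\varphi^*\Hh_d$ and $\ker\varphi^*\partial$ are subbundles of $\varphi^*\Kk^0$ which agree generically, so they are equal. This proves (1).

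For (2), let $\varphi$ be a general translate of $a$. Picard bundles have first Chern class $-c_1(\Theta)$ \cite[Chapter VII]{ACGH}. Filtering $V$ by line bundles, we get $\deg\varphi^*\Kk^0=-ng$. The bundle $\varphi^*\Kk^1$ is a direct sum of line bundles of degree zero, so the image of $\varphi^*\partial$ has degree at most zero. Hence $-c_d=\deg\ker\varphi^*\partial\geq-ng$.
\end{proof}

\begin{lem}\label{lem-quadratic}
For every $d\in\mathbb{Z}$ and $u\in\mathbb{Q}$ we have
\begin{equation}\label{eq-quadratic}
(1-u)^2c_{d-1}-u^2c_d+h_{d-1}\ \leq\ (h_d-h_{d-1})(d-2gu).
\end{equation}
\end{lem}

\begin{proof}
Write $u=s/t$ with $t\geq1$, and put $Z=Y_t$, $\pi=\pi_t$, $\iota=\iota_t$ and $e=\deg\pi$. For a general $L\in\Pic^d(Y)$, define $\varphi\colon Z\to\Pic^d(Y)$ and $\varphi'\colon Z\to\Pic^{d-1}(Y)$ by
\[\varphi(z)=L\otimes\iota(z)^{s},\qquad\varphi'(z)=\varphi(z)(-\pi(z))=L(-p)\otimes\iota(z)^{s-t}.\]
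Lemma \ref{lem-basechange} applies to both maps. Since $[k]$ acts on $\NS(J)$ as multiplication by $k^2$, equation \eqref{eq-iota} gives
\[\deg\varphi^*\Hh_d=-eu^2c_d,\qquad\deg\varphi'^*\Hh_{d-1}=-e(1-u)^2c_{d-1}.\]

Let $\Gamma\subset Z\times Y$ be the graph of $\pi$, and put $\Nn=(\varphi\times1)^*\Ll_d$ and $\Pp=(\iota\times1)^*\Ll_0$. Comparing restrictions to the curves $\{z\}\times Y$ and $Z\times\{p\}$, the seesaw principle gives
\begin{gather*}
\Nn\cong L\otimes\Pp^s,\qquad \Pp^t\cong\Oo(\Gamma-Z\times\{p\}-\pi^*p\times Y),\\
\Nn(-\Gamma)\cong(\varphi'\times1)^*\Ll_{d-1}\otimes\pr^*\Oo_Z(-\pi^*p).
\end{gather*}
As $\Gamma^2=e(2-2g)$, the degree of $\Pp^t$ on $\Gamma$ is $-2ge$, and so $\deg\Nn|_\Gamma=e(d-2gu)$. Restriction to $\Gamma\cong Z$ yields the exact sequence
\[0\to\varphi'^*\Hh_{d-1}(-\pi^*p)\to\varphi^*\Hh_d\to\Nn|_\Gamma\otimes\pi^*V.\]
The image of the last map has rank $h_d-h_{d-1}$, and its degree is $e$ times the left hand side of \eqref{eq-quadratic}. By Lemma \ref{lem-slope} this degree is at most $(h_d-h_{d-1})\deg\Nn|_\Gamma$.
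\end{proof}

\begin{prop}\label{prop-rank}
Let $\delta\geq1$ be an integer, and assume that $H^0(Y,V\otimes L)\neq0$ for all $L\in\Pic^{g-\delta}(Y)$. Then
\[\log n\geq\frac{2\delta(\delta-1)}{g}.\]
\end{prop}

\begin{proof}
Let $b$ be the least integer with $h_b>0$, so that $0\leq b\leq g-\delta$. Since $\Hh_{b-1}=0$, inequality \eqref{eq-quadratic} for $d=b$ reads $u^2c_b\geq h_b(2gu-b)$. Taking $u>0$ small shows that $b\neq0$, and taking $u=b/g$ gives $c_b\geq g^2/b\geq g$.

For $b<d\leq g$ we take $u=d/(2g)$. The right hand side of \eqref{eq-quadratic} vanishes, and we obtain
\[c_d\geq\Big(\frac{2g-d}{d}\Big)^2c_{d-1}.\]
All these factors are at least one. Keeping those with $d=g-i$ for $0\leq i<\delta$, and using Lemma \ref{lem-basechange}, we get
\[ng\ \geq\ c_g\ \geq\ g\prod_{i=0}^{\delta-1}\Big(\frac{g+i}{g-i}\Big)^2 .\]
The statement follows from $\log\frac{g+i}{g-i}\geq\frac{2i}g$.
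\end{proof}

\subsection{Application to coverings}

\begin{thm}\label{thm-every}
Every curve $Y$ of genus $g\geq2$ satisfies $d(Y)>2^{\sqrt[3]{2g}-2}$.
\end{thm}

\begin{proof}
Let $f\colon X\to Y$ be Prill exceptional of degree $n$. Then $n\geq2$, and the integer $q:=\lfloor\log_2n\rfloor+2$ satisfies $q\geq3$ and $2^{q-2}\leq n<2^{q-1}$. It suffices to prove that $2g<q^3$.

We first show that
\begin{equation}\label{eq-vanishing}
h_f(D-y)>0\quad\text{for every $y\in Y$ and every effective divisor $D$ of degree $q-1$.}
\end{equation}
Otherwise $h_f(D-y)=0$ for general $D$ and $y$, by semicontinuity, and the same is then true for general effective $D$ of smaller degree. Take a general point $(y_1,\dots,y_q)$ of $Y^q$ and put $D_i=y_1+\dots+y_i$. We have $h_f(D_i-y_{i+1})=0$ for $0\leq i\leq q-1$, so Proposition \ref{prop-growth} gives $h_f(D_{i+1})\geq2h_f(D_i)$. This leads to the contradiction
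\[2^{q-1}\leq h_f(D_{q-1})\leq h_f(D_{q-1}-y_q)+n=n.\]

Now let $k=\lceil g/q\rceil$ and consider the difference map
\[Y^{k(q-1)}\times Y^k\to\Pic^{k(q-2)}(Y),\qquad (D,E)\mapsto\Oo_Y(D-E).\]
At a general point, the image of its differential is spanned by $kq\geq g$ general points of the canonical curve. The map is therefore surjective. So every line bundle $L$ of degree $k(q-2)$ is a tensor product of $k$ line bundles $\Oo_Y(D-y)$ as in \eqref{eq-vanishing}. Multiplying the corresponding sections on the integral curve $X$, we find that $H^0(Y,f_*\Oo_X\otimes L)\neq0$.

Suppose that $2g\geq q^3$, and put $\delta=g-k(q-2)$. From $k<g/q+1$ and $q\leq 2g/q^2\leq 2g/(3q)$ we get
\[\delta-1>\frac{2g}q-q\geq\frac{4g}{3q}.\]
By Lemma \ref{lem-slope} we may apply Proposition \ref{prop-rank} to $V=f_*\Oo_X$. It gives
\[\log n>\frac{32g}{9q^2}\geq\frac{16q}9,\]
which contradicts $n<2^{q-1}$.
\end{proof}

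\section{Sections of vector bundles and Green functions}\label{sec-green}

In order to use Corollary \ref{cor-product}, we need curves on which $h^0(V)/\rk V$ stays bounded over a long range of slopes, uniformly in the rank. We find them in this section by analytic means.

\subsection{An inequality of Clifford type}

Let $\omega$ be a smooth positive $(1,1)$-form on $Y$ of total mass one, and write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The Green function of $\omega$ is the symmetric function $G_\omega$ on the complement of the diagonal in $Y\times Y$ characterized by
\[dd^cG_\omega(x,\cdot)=\delta_x-\omega,\qquad\int_YG_\omega(x,\cdot)\,\omega=0 .\]
Near the diagonal it behaves like $\log|x-y|^2$, so it is bounded above.

\begin{defi}
We set $m(Y,\omega):=\sup G_\omega$. This is a positive real number.
\end{defi}

\begin{prop}\label{prop-clifford}
Let $m=m(Y,\omega)$ and $\lambda\geq0$. Every vector bundle $V$ on $Y$ with $\mu_{\max}(V)\leq\lambda$ satisfies
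\[h^0(Y,V)\leq e^{\lambda m}\rk V.\]
\end{prop}

\begin{proof}
The bundle $V$ has a filtration with stable quotients of slope at most $\lambda$, and those of negative slope have no sections. So we may assume that $V$ is stable of slope $\mu\in[0,\lambda]$. By the theorem of Narasimhan and Seshadri \cite{NS}, in the form given by Donaldson \cite{Don}, $V$ has a Hermitian metric whose curvature $R$ satisfies $\frac i{2\pi}R=\mu\,\omega\cdot\mathrm{Id}_V$.

Let $s$ be a nonzero section and $L\subseteq V$ the line subbundle it spans, with the induced metric. Curvature decreases in subbundles, so the Chern form of $L$ satisfies $c_1(L)\leq\mu\omega$. By the Poincar\'e--Lelong formula,
\[\nu:=dd^c\log|s|^2+\mu\omega=[\operatorname{div}s]+(\mu\omega-c_1(L))\]
is a positive measure of total mass $\mu$. At a point $x$ with $s(x)\neq0$, Green's formula and Jensen's inequality give
\[\log|s(x)|^2=\int_Y\log|s|^2\,\omega+\int_YG_\omega(x,\cdot)\,\nu\ \leq\ \log\int_Y|s|^2\,\omega+\lambda m .\]

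Equip $H^0(Y,V)$ with the $L^2$ norm. We have shown that the square of the operator norm of each evaluation map $H^0(Y,V)\to V_x$ is at most $e^{\lambda m}$. This map has rank at most $\rk V$, so for an orthonormal basis $\{s_i\}$ of $H^0(Y,V)$ we get
\[\sum_i|s_i(x)|^2\leq e^{\lambda m}\rk V.\]
Integrating against $\omega$ finishes the proof.
\end{proof}

\begin{rmk}\label{rmk-mlower}
For $V=K_Y$ the proposition gives $m(Y,\omega)\geq\frac{\log g}{2g-2}$. The next subsection shows that this order of magnitude is attained. In particular, the factor $\log g$ in our lower bound cannot be removed by a better choice of $(Y,\omega)$.
\end{rmk}

\subsection{Curves with a spectral gap}

We now give $Y$ its hyperbolic metric, of area $A=4\pi(g-1)$, and take for $\omega$ the area form divided by $A$. Let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of the Laplacian, $\{\phi_i\}$ an orthonormal basis of real eigenfunctions, and $p_t(x,y)=\sum_ie^{-\lambda_it}\phi_i(x)\phi_i(y)$ the heat kernel. Put $\kappa=\sup_xp_1(x,x)$. Integrating $p_1(x,x)$ over $Y$ shows that $\kappa A\geq1$.

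\begin{lem}\label{lem-heat}
We have
\[m(Y,\omega)\leq\frac1{g-1}\Big(1+\frac{1+\log(\kappa A)}{\lambda_1}\Big).\]
\end{lem}

\begin{proof}
With our normalization,
\[G_\omega(x,y)=4\pi\int_0^\infty\Big(\frac1A-p_t(x,y)\Big)dt.\]
The integrand is at most $1/A$, because $p_t\geq0$. For $t\geq1$, the Cauchy--Schwarz inequality also bounds it by
\[\sum_{i\geq1}e^{-\lambda_it}|\phi_i(x)\phi_i(y)|\leq\kappa\, e^{-\lambda_1(t-1)}.\]
We use the first bound up to $T=1+\lambda_1^{-1}\log(\kappa A)$ and the second one afterwards. This gives $G_\omega\leq\frac{4\pi}A(T+\lambda_1^{-1})$, as claimed.
\end{proof}

We rely on two results about the Weil--Petersson probability measure on $\Mg$.
\begin{enumerate}
\item[(a)] (Mirzakhani \cite[Theorem 4.2]{Mir}) There is a constant $C$ such that, for every small $\varepsilon>0$ and all large $g$, the probability that $Y$ has a closed geodesic of length less than $\varepsilon$ is at most $C\varepsilon^2$.
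\item[(b)] (Wu and Xue \cite{WX}, Lipnowski and Wright \cite{LW}) For every $\eta>0$, the probability that $\lambda_1>\frac3{16}-\eta$ tends to $1$ as $g\to\infty$.
\end{enumerate}

\begin{cor}\label{cor-expander}
Let $C'>16/3$. For every large $g$ there is a pair $(Y_0,\omega)$, with $Y_0$ of genus $g$, such that
\[m(Y_0,\omega)\leq C'\,\frac{\log g}g.\]
\end{cor}

\begin{proof}
Fix $\eta>0$ with $\frac3{16}-\eta>1/C'$, and a small $\varepsilon>0$ with $C\varepsilon^2<1/2$. By (a) and (b), for every large $g$ there is a curve $Y_0$ with $\lambda_1>\frac3{16}-\eta$ and no closed geodesic shorter than $\varepsilon$.

For such a curve, $\kappa$ is bounded in terms of $\varepsilon$ alone. Indeed, $p_1(x,x)$ is the sum of the heat kernel of the hyperbolic plane over the orbit of a lift of $x$, and at distance $\rho$ that kernel is $O(e^{-\rho^2/8})$ \cite[Chapter 7]{Bus}. The discs of radius $\varepsilon/2$ around the points of the orbit are disjoint, so only $O_\varepsilon(e^\rho)$ of these points lie within distance $\rho$.

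Hence $\log(\kappa A)\leq\log g+O(1)$, and Lemma \ref{lem-heat} gives the result.
\end{proof}

\section{The lower bound for a general curve}\label{sec-general}

The invariant $m(Y,\omega)$ is transcendental, but the inequalities of Proposition \ref{prop-clifford} are algebraic conditions on $Y$, and only finitely many of them are needed. We use this to complete the proof of the main theorem.

\subsection{From one curve to a neighbourhood}

\begin{lem}\label{lem-closed}
Fix integers $r\geq1$, $b$ and $h$. The curves which carry a semistable bundle of rank $r$ and degree $b$ with at least $h$ independent sections form a Zariski closed subset of $\Mg$.
\end{lem}

\begin{proof}
We may work on a finite covering of $\Mg$ carrying a universal curve. Semistable bundles of given rank and degree on its fibres form a bounded family, so the subset is constructible. It remains to see that it is stable under specialization. Given a smooth family of curves over a discrete valuation ring, a semistable bundle on the geometric generic fibre extends, after a finite base change, to a bundle which is semistable on the special fibre. This is Langton's theorem \cite{Lan}. By semicontinuity the number of sections does not drop.
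\end{proof}

\begin{prop}\label{prop-neighbourhood}
Let $Y_0$ be a curve of genus $g$ with a form $\omega$ such that $m:=m(Y_0,\omega)<1$. Then all curves $Y$ in a Zariski open neighbourhood of $Y_0$ in $\Mg$ satisfy
\[d(Y)>n_0:=m\exp\Big(\frac{\pi^2}{12m}-2\Big).\]
\end{prop}

\begin{proof}
Put $j=\lceil m^{-1}\log(1/m)\rceil$. Let $\Omega\subseteq\Mg$ be the set of curves on which every semistable bundle $V$, of rank $r\leq n_0$ and slope $\mu\in[0,j]$, satisfies $h^0(V)\leq re^{\mu m}$. Only finitely many ranks and degrees are involved, so $\Omega$ is open by Lemma \ref{lem-closed}. It contains $Y_0$ by Proposition \ref{prop-clifford}.

Suppose that some $Y\in\Omega$ has a Prill exceptional covering of degree $n\leq n_0$. Using Harder--Narasimhan filtrations, we see that the hypothesis of Corollary \ref{cor-product} holds with $\beta_i=e^{im}$. Therefore
\[\log n\ \geq\ -jm+\sum_{i=0}^{j-1}\log(1+e^{-im})\ \geq\ -jm+\frac1m\int_0^{jm}\log(1+e^{-x})\,dx .\]
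The integral over $[0,\infty)$ equals $\pi^2/12$, and the integral over $[jm,\infty)$ is at most $e^{-jm}\leq m$. Moreover $jm\leq\log(1/m)+m$. We obtain
\[\log n\geq\frac{\pi^2}{12m}+\log m-m-1>\log n_0,\]
a contradiction.
\end{proof}

\begin{rmk}
The same argument accepts any other Clifford type inequality that is uniform in the rank. The inequality of Feyzbakhsh and Li \cite{FL} for curves on K3 surfaces has $\beta_i$ of order $1+i^2/g$, and it leads to a lower bound of order $\sqrt g$ for $\log d(Y)$. The gain from Proposition \ref{prop-clifford} occurs for slopes between $\sqrt g$ and $g/\log g$.
\end{rmk}

\subsection{The main theorem}

\begin{thm}\label{thm-general}
Let $c<\pi^2/64$. If $g$ is large enough, a general curve $Y$ of genus $g$ satisfies
\[c\,\frac g{\log g}\leq\log d(Y)\leq(2g+1)\log g.\]
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{prop-upper}. For the lower bound, choose $C'>16/3$ with $\pi^2/(12C')>c$, and take $(Y_0,\omega)$ as in Corollary \ref{cor-expander}. Together with Remark \ref{rmk-mlower}, this gives
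\[\frac{\log g}{2g-2}\leq m(Y_0,\omega)\leq C'\,\frac{\log g}g<1\]
for large $g$. By Proposition \ref{prop-neighbourhood}, every curve $Y$ in a nonempty Zariski open subset of $\Mg$ satisfies
\[\log d(Y)\geq\frac{\pi^2}{12C'}\cdot\frac g{\log g}-\log\frac{2g-2}{\log g}-2 .\]
This subset is dense because $\Mg$ is irreducible, and the right hand side exceeds $c\,g/\log g$ when $g$ is large.
\end{proof}

\end{document}
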